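\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand\phi{\varphi}
\newcommand\U{\mathrm{U}_r^{d+1}}
\newcommand\ver{^{\langle r\rangle}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\title[Veronese symmetric decompositions via plane geometry]{Symmetric decompositions in the Veronese construction via plane geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $h(t)$ be a polynomial of degree $s\leq d$ whose coefficients are nonnegative and obey the inequalities of Hibi and Stanley. Jochemko proved that the $r$-th Veronese transform of $h(t)$ has a nonnegative real-rooted symmetric decomposition for $r\geq\max\{s,d+1-s\}$. We give a short, self-contained proof that does not use interlacing polynomials. It treats both parts of the decomposition at once and rests on the fact that a plane sector of opening less than $\pi$ is closed under addition, without cancellation.

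The argument also yields Jochemko's interlacing theorem for symmetric $h(t)$. An example shows that interlacing can fail when $h(t)$ is not symmetric.
\end{abstract}

\maketitle

\section{Introduction}

Given integers $r\geq 1$ and $d\geq 0$ and a real polynomial $h(t)$, define the polynomial $\U h(t)$ by
\[
\frac{h(t)}{(1-t)^{d+1}}=\sum_{n\geq 0}a_nt^n\, ,\qquad \frac{\U h(t)}{(1-t)^{d+1}}=\sum_{n\geq 0}a_{rn}t^n \, .
\]
This note is about polynomials $h(t)=h_0+h_1t+\cdots+h_st^s$ of degree $s\leq d$ with nonnegative coefficients for which, for every $i\geq 0$,
\begin{itemize}
\item[(H)] $h_0+h_1+\cdots+h_i\geq h_d+h_{d-1}+\cdots+h_{d-i+1}$, and
\item[(S)] $h_0+h_1+\cdots+h_i\leq h_s+h_{s-1}+\cdots+h_{s-i}$.
\end{itemize}
Throughout, $f_n$ is the coefficient of $t^n$ in $f$, so coefficients with an index out of range are zero.

The standard examples are the $h^\ast$-polynomials of $d$-dimensional lattice polytopes, for which (H) is due to Hibi~\cite{Hibi} and (S) to Stanley~\cite{StanleyS}. There $\U$ describes dilation by the factor $r$. On Hilbert series it describes the passage to the $r$-th Veronese subring. Brenti and Welker~\cite{BW} and Beck and Stapledon~\cite{BS} studied the roots of $\U h(t)$ for large $r$, and Jochemko~\cite{Joc18} showed that they are real once $r\geq s$. A second proof of the latter is due to Zhang~\cite{Zhang}.

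Call $f$ \textbf{symmetric with respect to $n$} if $t^nf(1/t)=f(t)$. The \textbf{symmetric decomposition} of a polynomial $f$ of degree at most $d$ is the unique pair of polynomials $(p,q)$, symmetric with respect to $d$ and $d-1$ respectively, with $f=p+tq$. Following Br\"and\'en and Solus~\cite{BrSo}, it is called \textbf{nonnegative} if $p$ and $q$ have nonnegative coefficients, and \textbf{real-rooted} if each of them is zero or has only real roots. Our purpose is to give a simple proof of the main theorem of~\cite{Joc22}, which strengthens a log-concavity result of Higashitani~\cite{Hig}.

\begin{thm}[{Jochemko~\cite[Theorem 1.1]{Joc22}}]\label{thm:main}
Suppose that $h(t)$ has degree $s\leq d$, has nonnegative coefficients and satisfies \textup{(H)} and \textup{(S)}. If $r\geq\max\{s,d+1-s\}$, then the symmetric decomposition of $\U h(t)$ is nonnegative and real-rooted.
\end{thm}

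The proof in~\cite{Joc22} extends a decomposition of Stapledon~\cite{Stap} coefficient by coefficient and then checks that three sequences of polynomials are interlacing. It concludes with two outside results: an interlacing theorem for the sections of $(1+t+\cdots+t^{r-1})^d$ from \cite{Fisk,Joc18}, and a real-rootedness theorem for sums of products formed from two interlacing sequences~\cite[Lemma 8.3]{Bra}. Athanasiadis and Tzanaki~\cite[Theorem 1.2(b)]{AT} reached the same conclusion without (S), but only for $r\geq d+1$. Their proof uses interlacing sequences and uniform triangulations.

The proof below needs no outside result. Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:decomp} both parts of the decomposition are expressed through quotients of one shape, $(u-t^bv)/(1-t)$. In Section~\ref{sec:real} we fix a single non-real number $z$ and attach to such a quotient a sequence of complex numbers that turns monotonically around the origin. Moving sums of this sequence turn monotonically again and never vanish, and this says that $z$ is not a root.

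Several ingredients have predecessors. The formulas of Proposition~\ref{prop:decomp} are Jochemko's~\cite[Section 3]{Joc22}; we derive them more quickly by writing them as quotients, as in~\cite{BrSo}. Lemma~\ref{lem:sums} is a pointwise counterpart of a known interlacing-preserving recursion, see \cite[Example 3.76]{Fisk}, \cite[Theorem 2.3]{SV} and \cite[Theorem 1.4]{Zhang}. The comparison of coefficients in Lemma~\ref{lem:start} is the one made in \cite[Section 4]{Joc22} and \cite[Corollary 3.2]{Zhang}. That interlacing is reflected by arguments in the upper half-plane is classical and goes back to Hermite and Biehler. The simplification consists in running the whole induction at one point, where it becomes addition of plane vectors, and in covering both parts by one lemma.

A symmetric decomposition $(p,q)$ is \textbf{interlacing} if it is real-rooted and the roots $\alpha_j$ of $p$ and $\beta_j$ of $q$ can be listed as $\alpha_1\geq\beta_1\geq\alpha_2\geq\beta_2\geq\cdots$, a condition regarded as void if $p$ or $q$ is zero. Section~\ref{sec:inter} obtains the second theorem of~\cite{Joc22} from the same two lemmas.

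\begin{thm}[{Jochemko~\cite[Theorem 1.2]{Joc22}}]\label{thm:main2}
Suppose that $h(t)$ has degree $s\leq d$, has nonnegative coefficients and is symmetric with respect to $s$. If $r\geq\max\{s,d+1-s\}$, then the symmetric decomposition of $\U h(t)$ is nonnegative and interlacing.
\end{thm}

Example~\ref{ex:no} shows that the decomposition in Theorem~\ref{thm:main} need not be interlacing. Section~\ref{sec:Ehr} records the consequences for lattice polytopes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sections}
For a power series or Laurent polynomial $f$ put $f\ver=\sum_n f_{rn}t^n$. This operation is linear and satisfies
\begin{equation}\label{eq:pull}
\bigl(e(t^r)f(t)\bigr)\ver=e(t)\,f\ver(t)\, .
\end{equation}
If $f$ is symmetric with respect to $rn$, then $f\ver$ is symmetric with respect to $n$. Let
\[
c=1+t+\cdots+t^{r-1}\, .
\]
Since $h/(1-t)^{d+1}=hc^{d+1}/(1-t^r)^{d+1}$, equation~\eqref{eq:pull} gives the well-known formula~\cite{BS,BW}
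\begin{equation}\label{eq:U}
\U h=(hc^{d+1})\ver .
\end{equation}

\subsection{Sectors}
A real number $\phi$ is \textbf{an argument} of $x\in\mathbb{C}$ if $x=|x|e^{\mathrm{i}\phi}$. In particular, every real number is an argument of $0$.

\begin{obs}\label{obs:sector}
Let $I$ be a closed interval of length less than $\pi$. If finitely many complex numbers have arguments in $I$, then so does their sum, and the sum is nonzero unless all summands are zero.
\end{obs}

Indeed, the numbers with an argument in $I$ form a convex cone, and its nonzero elements have a positive component in the direction of its bisector.

\section{Symmetric decomposition of $\U h(t)$}\label{sec:decomp}

Let $h$ have degree $s\leq d$, put $\ell=d+1-s$ and $\bar h(t)=t^sh(1/t)$, and assume $r\geq\ell$. Because $h(1)=\bar h(1)$, the quotients
\begin{equation}\label{eq:AB}
A=\frac{h-t^{\ell}\,\bar h}{1-t}\qquad\text{and}\qquad B=\frac{\bar h-t^{r-\ell}\,h}{1-t}
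\end{equation}
are polynomials.

\begin{prop}\label{prop:decomp}
The symmetric decomposition $(p,q)$ of $\U h$ is given by
\[
p=(Ac^d)\ver\qquad\text{and}\qquad tq=(t^\ell Bc^d)\ver .
\]
If $h$ has nonnegative coefficients and satisfies \textup{(H)} and \textup{(S)}, then $A$, $B$, $p$ and $q$ have nonnegative coefficients.
\end{prop}

\begin{proof}
The second formula defines a polynomial $q$ because $\ell\geq 1$. We have $A+t^\ell B=(h-t^rh)/(1-t)=hc$, so $p+tq=\U h$ by~\eqref{eq:U}. Substituting $1/t$ for $t$ in~\eqref{eq:AB} shows that $A$ and $t^\ell B$ are symmetric with respect to $d$ and $d+r$, respectively. As $c^d$ is symmetric with respect to $d(r-1)$, the products $Ac^d$ and $t^\ell Bc^d$ are symmetric with respect to $rd$ and $r(d+1)$. Hence $p$ is symmetric with respect to $d$ and $tq$ with respect to $d+1$, as required.

Division by $1-t$ forms partial sums of coefficients, so
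\[
A_i=(h_0+\cdots+h_i)-(h_d+\cdots+h_{d-i+1})\, ,\qquad
B_i=(h_s+\cdots+h_{s-i})-(h_0+\cdots+h_{i-(r-\ell)})\, .
\]
Thus $A_i\geq 0$ is exactly (H), and $B_i\geq 0$ follows from (S) because $r\geq\ell$ and all $h_j\geq0$. The formulas for $p$ and $q$ then show that their coefficients are nonnegative too.
\end{proof}

\section{Real-rootedness}\label{sec:real}

Fix $z$ in the open upper half-plane, with argument $\theta\in(0,\pi)$. For a polynomial $f$ and $k\in\mathbb{Z}$ put
\[
x_k(f)=(t^kf)\ver(z)\, .
\]
By~\eqref{eq:pull} and linearity,
\begin{equation}\label{eq:rules}
x_{k+r}(f)=z\,x_k(f)\qquad\text{and}\qquad x_k(fc)=x_k(f)+x_{k+1}(f)+\cdots+x_{k+r-1}(f)\, .
\end{equation}
Call a sequence $(x_k)_{k\in\mathbb{Z}}$ of complex numbers, not all zero, a \textbf{spiral} if $x_{k+r}=zx_k$ for all $k$ and the $x_k$ have arguments $\phi_k$ such that
\[
\phi_k\leq\phi_{k+1}\qquad\text{and}\qquad\phi_{k+r}=\phi_k+\theta\qquad\text{for all }k\, .
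\]

\begin{lem}\label{lem:sums}
If $(x_k)$ is a spiral, then the sums $y_k=x_k+\cdots+x_{k+r-1}$ are all nonzero and form a spiral.
\end{lem}

\begin{proof}
The summands of $y_k$ are not all zero, and they have arguments in the interval $[\phi_k,\phi_{k+r}]$ of length $\theta<\pi$. By Observation~\ref{obs:sector}, $y_k$ is nonzero and has an argument $\psi_k$ in this interval, necessarily unique. Clearly $y_{k+r}=zy_k$ and $\psi_{k+r}=\psi_k+\theta$.

The common part $w=x_{k+1}+\cdots+x_{k+r-1}$ of $y_k$ and $y_{k+1}$ has an argument $\omega\in[\phi_{k+1},\phi_{k+r}]$. Applying Observation~\ref{obs:sector} to $y_k=x_k+w$ and to $y_{k+1}=w+x_{k+r}$ gives $\psi_k\in[\phi_k,\omega]$ and $\psi_{k+1}\in[\omega,\phi_{k+r}]$. So $\psi_k\leq\psi_{k+1}$.
\end{proof}

\begin{lem}\label{lem:start}
Let $u$ and $v$ be polynomials of degree at most $r$ with nonnegative coefficients, and let $0\leq b\leq r$ be an integer. If $g=(u-t^bv)/(1-t)$ is a nonzero polynomial with nonnegative coefficients, then $(x_k(g))$ is a spiral.
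\end{lem}

\begin{proof}
Since $\deg g<r+b\leq 2r$, we have
\[
x_{-j}(g)=g_j+g_{r+j}\,z\qquad\text{for }0\leq j<r\, ,
\]
and these numbers are not all zero. The difference $g_n-g_{n-1}=u_n-v_{n-b}$ is nonnegative for $n<b$ and nonpositive for $n>r$, so
\[
g_0\leq g_1\leq\cdots\leq g_{b-1}\qquad\text{and}\qquad g_r\geq g_{r+1}\geq\cdots\geq g_{r+b}=0\, .
\]
Let $m\geq 0$ be minimal with $g_{r+m}=0$; then $m\leq b$. For $0\leq j<m$ the number $x_{-j}(g)$ is a positive multiple of $z+g_j/g_{r+j}$. The ratio $g_j/g_{r+j}$ is nonnegative and weakly increases with $j$, so the argument $\phi_{-j}\in(0,\theta]$ of this number weakly decreases with $j$. For $m\leq j<r$ we have $x_{-j}(g)=g_j\geq 0$ and take $\phi_{-j}=0$. Altogether
\[
0\leq\phi_{1-r}\leq\cdots\leq\phi_{-1}\leq\phi_0\leq\theta\, .
\]
By~\eqref{eq:rules}, the rule $\phi_{k+r}=\phi_k+\theta$ extends this choice of arguments to all $k$. The extension is weakly increasing because $\phi_0\leq\theta\leq\phi_1$.
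\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $d=0$ the decomposition is $(h_0,0)$, so let $d\geq 1$. By Proposition~\ref{prop:decomp}, the decomposition $(p,q)$ is nonnegative, as are the coefficients of $A$ and $B$, and
\[
p(z)=x_0(Ac^d)\, ,\qquad z\,q(z)=x_\ell(Bc^d)\, .
\]
Since $s\leq r$ and $\ell\leq r$, each $g\in\{A,B\}$ is either zero or of the form in Lemma~\ref{lem:start}, with $(u,v,b)$ equal to $(h,\bar h,\ell)$ or $(\bar h,h,r-\ell)$. If $g=0$, the corresponding part of the decomposition is zero. Otherwise $(x_k(g))$ is a spiral, and $d$ applications of Lemma~\ref{lem:sums} and~\eqref{eq:rules} give $x_k(gc^d)\neq0$ for all $k$. As $z$ was arbitrary, each of $p$ and $q$ is zero or has no root in the open upper half-plane. Both have real coefficients, so the decomposition is real-rooted.
\end{proof}

\begin{rem}
Property (S) served only to make the coefficients of $B$ nonnegative. For $r\geq d+1$ this is automatic: then $r-\ell\geq s$, so in the formula for $B_i$ the second sum is empty if $i<s$, while the first equals $h(1)$ if $i\geq s$. Hence the proof also gives \cite[Theorem 1.2(b)]{AT}.
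\end{rem}

\section{Interlacing symmetric decompositions}\label{sec:inter}

In this section only, we use a standard form of the Hermite--Biehler theorem (see \cite[Section 6.3]{RS}). If $p$ and $q$ are nonzero real-rooted polynomials with positive leading coefficients, and $\operatorname{Im}\bigl(p(z)/q(z)\bigr)\geq 0$ whenever $\operatorname{Im}z>0$, then the roots of $p$ and $q$ can be listed as $\alpha_1\geq\beta_1\geq\alpha_2\geq\beta_2\geq\cdots$.

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Here $\bar h=h$, so $A=h\,(1+\cdots+t^{\ell-1})$ and $t^\ell B=h\,(t^\ell+\cdots+t^{r-1})$. In particular (H) holds, and (S) holds with equality. By Theorem~\ref{thm:main} the decomposition $(p,q)$ is nonnegative and real-rooted, and we may assume that $p$ and $q$ are nonzero.

Lemma~\ref{lem:start} with $(u,v,b)=(h,h,1)$ and Lemma~\ref{lem:sums} show that the numbers $x_k=x_k(hc^d)$ form a spiral, say with arguments $\phi_k$. By Proposition~\ref{prop:decomp},
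\[
p(z)=x_0+\cdots+x_{\ell-1}\qquad\text{and}\qquad z\,q(z)=x_\ell+\cdots+x_{r-1}\, .
\]
So $p(z)$ has an argument in $[\phi_0,\phi_\ell]$, and $q(z)$ has one in $[\phi_\ell-\theta,\phi_r-\theta]=[\phi_\ell-\theta,\phi_0]$. Their quotient has an argument in $[0,\theta]$ and therefore nonnegative imaginary part.
\end{proof}

Question 1 of~\cite{Joc22} asks whether the hypotheses of Theorem~\ref{thm:main} give an interlacing decomposition, at least for $r\geq d+1$. They do not.

\begin{exa}\label{ex:no}
Let $d=6$, $r=7$ and $h=3t+t^3+3t^6$. Then $A=t^3$ and $(\bar h-h)/(1-t)=3+3t^5$, so (H) and (S) hold. From $a_n=3\binom{n+5}{6}+\binom{n+3}{6}+3\binom{n}{6}$ we get $\U h=3003t+81760t^2+\cdots$. Moreover, $p=(1-t)^6\sum_{n\geq 1}\binom{7n+2}{5}t^n$. Therefore
\[
p=126t+3612t^2+\cdots\qquad\text{and}\qquad q=2877+78148t+\cdots ,
\]
and by symmetry both have degree $5$. Interlacing would give $\alpha_1=0$ and $\alpha_{j+1}\leq\beta_j<0$ for $1\leq j\leq 4$, hence $\sum_{j\geq 2}1/|\alpha_j|\leq\sum_{j\geq1}1/|\beta_j|$. But these sums equal $3612/126>28$ and $78148/2877<28$. This $h$ is not an $h^\ast$-polynomial, so the example does not decide the question for lattice polytopes.
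\end{exa}

\section{Ehrhart theory}\label{sec:Ehr}

For a $d$-dimensional lattice polytope $P\subset\mathbb{R}^d$, the polynomial $h^\ast_P(t)$ is defined by
\[
1+\sum_{n\geq 1}|nP\cap\mathbb{Z}^d|\,t^n=\frac{h_P^\ast(t)}{(1-t)^{d+1}}\, ,
\]
so that $h^\ast_{rP}=\U h^\ast_P$. It has degree $s\leq d$, has nonnegative coefficients~\cite{StanleyN} and satisfies (H) and (S) \cite{Hibi,StanleyS}. If $P$ is Gorenstein, it is symmetric with respect to $s$~\cite{StanleyG}. Theorems~\ref{thm:main} and~\ref{thm:main2} thus give the following.

\begin{cor}[{Jochemko~\cite[Section 6]{Joc22}}]
For every integer $r\geq\max\{s,d+1-s\}$ the symmetric decomposition of $h^\ast_{rP}(t)$ is nonnegative and real-rooted. It is interlacing if $P$ is Gorenstein.
\end{cor}

\end{document}
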